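\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{claim}[teo]{Claim}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}

\begin{document}

\title{\bf\Large The exact range of a priori estimates for cooperative elliptic systems with different principal parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

{\small\noindent{\bf Abstract.} We consider strictly cooperative systems
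$$
-\tr(A_iD^2u_i)=f_i(u_1,\dots,u_n),\qquad i=1,\dots,n,
$$
where the $A_i$ are constant positive definite matrices and $f$ is asymptotic to a homogeneous map of degree $p>1$. For one equation in a smooth bounded domain of $\R^N$, the Gidas--Spruck theorem bounds all positive Dirichlet solutions when $p<\frac{N+2}{N-2}$.

We prove that this theorem does not extend to systems. A priori bounds hold throughout the class if and only if $p\le\frac{N+1}{N-1}$. The same condition characterizes the Liouville property in a half-space, while in $\R^N$ the exact condition is $p\le\frac{N}{N-2}$. We also exhibit a subcritical system of two equations, with operators arbitrarily close to the Laplacian, which has no positive solution in a ball.}

\medskip

{\small\noindent{\bf Keywords.} A priori estimates; Cooperative system; Liouville theorem; Brezis--Turner exponent; Natural gradient growth.}

\medskip

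{\small\noindent{\bf MSC2020.} 35J47, 35J57, 35B45, 35B53, 35B33.}

\section{Introduction}

The subject of this article is the weakly coupled system
\begin{equation}\label{P}\tag{$P$}
\left\{
\begin{array}{rcll}
-L_iu_i&=&f_i(u_1,\dots,u_n)&\text{ in }\Omega,\quad i=1,\dots,n,\\
u_1=\dots=u_n&=&0&\text{ on }\partial\Omega,
\end{array}
\right.
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, and $L_i=\tr(A_iD^2\,\cdot)$ with constant, symmetric, positive definite matrices $A_i$. Each $f_i$ increases in every variable and behaves at infinity like a homogeneous function of degree $p>1$. We determine the values of $p$ for which every such system has an a priori bound for its positive solutions.

The essential feature of \eqref{P} is that the matrices $A_i$ may differ. This is the normal situation for diffusions that switch between regimes, see \cite{BS}. Moreover, \eqref{P} is what remains of a system with linear operators and continuous coefficients after one freezes the coefficients and rescales. The substitution $u_i=e^{v_i}-1$ turns it into a cooperative system with natural growth in the gradient,
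\begin{equation}\label{natural}
-L_iv_i-\langle A_iDv_i,Dv_i\rangle=g_i(v),\qquad g_i(v)=e^{-v_i}f_i(e^{v_1}-1,\dots,e^{v_n}-1).
\end{equation}
Nornberg, Schiera and Sirakov \cite{NSS}, building on \cite{NS}, proved a priori bounds for systems of this type, with a different operator in each equation, when $g$ is affine in $v$. Our question is how far the growth of $g$ can be pushed.

\medskip

For one equation the picture is classical. It involves the exponents
$$
p_{BT}=\frac{N+1}{N-1},\qquad p_*=\frac{N}{N-2},\qquad p_S=\frac{N+2}{N-2},
$$
the last two being infinite if $N=2$. Brezis and Turner \cite{BT} obtained a priori bounds for $p<p_{BT}$ from growth conditions alone. Souplet \cite{So} showed that this range is optimal for $-\Delta u=a(x)u^p$ with a merely bounded weight $a\ge0$. When the nonlinearity is asymptotic to a power, Gidas and Spruck \cite{GS1,GS2} reached all $p<p_S$, for general linear operators. Their method reduces the estimate to Liouville theorems in $\R^N$ and in a half-space. Dancer \cite{D} later showed that the second of these follows from the first.

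Much work has gone into extending this picture to systems. Bounds of Brezis--Turner type were developed by Quittner and Souplet \cite{QS}. For cooperative systems driven by the Laplacian, moving spheres give Liouville theorems in the Sobolev subcritical range \cite{RZ}, and moving planes handle the half-space \cite{dFS,CLZ}. For recent progress on the Lane--Emden system see \cite{OAI,LS}. The results that go beyond the range of supersolutions use symmetries common to all the operators, or a variational structure. When the $A_i$ differ, no change of variables turns all the $L_i$ into Laplacians, and in general they share no reflection across a given hyperplane. What is then available are the Liouville theorems for supersolutions \cite{AS}, see the discussion in \cite[Sections 1 and 2.1]{MS}, and the method based on weak Harnack inequalities \cite{Si,NSS}. Both stop at $p_{BT}$. As far as we know, it was open whether this reflects a weakness of the methods or a property of the systems.

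We show that it is a property of the systems. For every $p>p_{BT}$ the a priori bound and the half-space Liouville theorem fail. For every $p>p_*$ the Liouville theorem in $\R^N$ fails. In contrast with \cite{So}, the examples have constant coefficients and smooth autonomous nonlinearities.

The proof starts from a supersolution of $-\Delta u=u^p$ which is a solution outside a compact set, and adds equations that reproduce its extra source. Strongly anisotropic operators carry mass along hyperplanes. By intersecting hyperplanes one can place sources in arbitrarily small sets. The potentials of these sources separate points so well that the original source becomes a monotone function of them. Defining an equation by extension from the range of a prescribed solution is an idea used by Nadirashvili and Vl\u{a}du\c{t} \cite{NV} for fully nonlinear equations. That monotone systems are unconstrained on unordered sets goes back to Smale \cite{Sm}.

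\medskip

The results are stated in Section \ref{sec:main}, and Section \ref{sec:prel} collects the linear tools. Section \ref{sec:small} constructs sources with small support. In Section \ref{sec:systems} we use them to prove Theorems \ref{th:apriori} and \ref{th:liouville}. Section \ref{sec:two}, which is independent of that construction, treats the system of two equations. An extension lemma is proved in Section \ref{sec:ext}.

\section{Main Results}\label{sec:main}

Solutions are classical and continuous up to the boundary. A solution is positive if all its components are. For $u\in[0,\infty)^n$ we write $|u|=u_1+\dots+u_n$. The model nonlinearities are the maps $f^\infty:[0,\infty)^n\to[0,\infty)^n$ such that
\begin{gather}
f^\infty\text{ is }C^\infty\text{ outside the origin, and }f^\infty(tu)=t^pf^\infty(u)\text{ for }t\ge0,\tag{$H_1$}\label{H1}\\
\partial_jf^\infty_i(u)>0\quad\text{for all }i,j\text{ and all }u\ne0.\tag{$H_2$}\label{H2}
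\end{gather}
Thus the system is cooperative and fully coupled in the strongest sense. By Euler's identity, $c|u|^p\le f_i^\infty(u)\le C|u|^p$. In bounded domains we make the hypothesis of Gidas and Spruck, in a restrictive form:
\begin{equation}\tag{$H_3$}\label{H3}
\begin{gathered}
f\text{ is }C^\infty\text{ with }\partial_jf_i>0\text{ outside the origin,}\qquad f=f^\infty\text{ near the origin,}\\
f_i(u)/f_i^\infty(u)\to1\ \text{ as }|u|\to\infty .
\end{gathered}
\end{equation}
By a \emph{system} we mean a choice of $n$, of the operators $L_i$, and of the nonlinearity.

Our first theorem gives the exact range of the a priori bound.

\begin{teo}\label{th:apriori}
Let $\Omega\subset\R^N$, $N\ge2$, be any smooth bounded domain.
\begin{enumerate}[(i)]
\item If $1<p\le p_{BT}$, then for each system satisfying \eqref{H1}--\eqref{H3} the nonnegative solutions of \eqref{P} are uniformly bounded.
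\item If $p>p_{BT}$, there is a system satisfying \eqref{H1}--\eqref{H3} for which \eqref{P} has positive solutions $u^k$ with $\|u_i^k\|_\infty\to\infty$ for every $i$.
\end{enumerate}
\end{teo}

The next theorem does the same for the two limit problems.

\begin{teo}\label{th:liouville}
Let $p>1$, and consider the systems $-L_iu_i=f_i^\infty(u)$ satisfying \eqref{H1}--\eqref{H2}.
\begin{enumerate}[(i)]
\item Let $N\ge2$. Some such system has a positive solution in $\R^N_+=\{x_N>0\}$ which vanishes on the boundary if and only if $p>p_{BT}$. In that case the solution can be chosen with all components comparable to $x_N(1+|x|)^{-N}$.
\item Let $N\ge3$. Some such system has a positive solution in $\R^N$ if and only if $p>p_*$. In that case the solution can be chosen with all components comparable to $(1+|x|)^{2-N}$.
\end{enumerate}
\end{teo}

Part (i) of Theorem \ref{th:apriori} and the ``only if'' parts of Theorem \ref{th:liouville} are standard consequences of known results on supersolutions. The converses are new. They say that, in this class, the equations exclude no more exponents than the inequalities $-L_iu_i\ge cu_i^p$ do.

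If $p_{BT}<p\le p_*$, the system of Theorem \ref{th:liouville}(i) has no positive solution in $\R^N$ and yet has a decaying one in a half-space. So Dancer's reduction fails, and so does monotonicity in the normal direction. The solutions of Theorem \ref{th:apriori}(ii) blow up at a boundary point, even if $\Omega$ is a ball.

In \eqref{natural}, hypothesis \eqref{H3} gives $g_i(t,\dots,t)\sim c_ie^{\beta t}$ with $\beta=p-1$. For this class of systems with natural gradient growth, nonnegative solutions are therefore always a priori bounded exactly when $\beta\le2/(N-1)$. For a single equation the bound holds for all $\beta<4/(N-2)$.

The systems above are not explicit. The last theorem shows that two explicit equations with nearly equal operators suffice to destroy the existence result which a priori bounds are meant to give.

\begin{teo}\label{th:two}
Let $N\ge3$. There are $\varepsilon_0,c_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $p_S-c_0\varepsilon^2\le p\le p_S$, the problem
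\begin{equation}\label{two}
-\Delta u=(uv)^{p/2},\qquad -\Delta v-\varepsilon(\partial_{11}v-\partial_{22}v)=(uv)^{p/2}\quad\text{in }B_1,\qquad u=v=0\ \text{ on }\partial B_1
\end{equation}
has no positive solution.
\end{teo}

\begin{remark}
Our construction gives no control on $n$ or on the ellipticity constants in Theorems \ref{th:apriori} and \ref{th:liouville}. We do not determine the thresholds for a fixed $n$. Nor do we treat the pure Lane--Emden coupling $-L_1u=v^p$, $-L_2v=u^q$.
\end{remark}

\section{Preliminaries}\label{sec:prel}

We first recall the Liouville theorems for supersolutions, see \cite{BCN,AS}.

\begin{teo}\label{th:super}
The inequality $-\Delta u\ge u^p$ has no positive solution in a half-space if $1<p\le p_{BT}$. It has no positive solution in $\R^N$ if $1<p\le p_*$.
\end{teo}

By a linear change of variables, the same holds for $-Lu\ge cu^p$. Here and below, $L$ denotes an operator $\tr(AD^2\,\cdot)$ with a constant positive definite matrix $A$.

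Until the end of Section \ref{sec:systems} we treat two cases together.

\smallskip
\noindent\emph{Interior case.} Here $N\ge3$ and $p>p_*$. The only domain is $D_\infty=\R^N$, and $\rho(x)=(1+|x|)^{2-N}$.

\smallskip
\noindent\emph{Boundary case.} Here $N\ge2$ and $p>p_{BT}$. We fix a smooth bounded domain $\Omega$, translated so that $\Omega\subset\R^N_+$ and $0\in\partial\Omega$. The domains are $D_R=R\Omega$ for large $R$, and $D_\infty=\R^N_+$. In $D_R$ we set
$$
\rho(x)=d(x)(1+|x|)^{-N},\qquad d(x)=\mathrm{dist}(x,\partial D_R)\le x_N .
$$
As $R\to\infty$, the sets $D_R$ absorb every compact subset of $D_\infty$, and $d\to x_N$ locally uniformly.

\smallskip
Statements about $D_R$ are meant for all sufficiently large $R\le\infty$, with constants independent of $R$. We write $G_L$ for the Green function of $-L$ in $D_R$ and for the corresponding integral operator. We put $G=G_\Delta$ and $\|u\|=\sup|u|/\rho$. In the boundary case, the classical estimates for Green functions \cite{Z,CZ} give
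\begin{equation}\label{green}
\frac{c}{|x-y|^{N-2}}\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}\le G_L(x,y)\le C\,\frac{d(x)\min\{d(y),|x-y|\}}{|x-y|^N}.
\end{equation}
These inequalities are invariant under dilations, so $c$ and $C$ do not depend on $R$.

\begin{lem}\label{lem:green}
Fix $L$.
\begin{enumerate}[(i)]
\item $G_L(\rho^p)\le C\rho$, and $G_L(\one_B)\ge c\rho$ for each ball $B\Subset D_\infty$.
\item If $K\subset D_\infty$ is compact and $r>0$, then $G_L(x,y)\le C\rho(x)$ for $y\in K$ and $|x-y|\ge r$.
\item Let $R_k\to\infty$, the value $R_k=\infty$ being allowed. If $|g_k|\le C\rho^p$ in $D_{R_k}$ and $g_k\to0$ locally in measure in $D_\infty$, then $\|G_Lg_k\|\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The lower bound in (i) and assertion (ii) are immediate from \eqref{green}, or from the formula for $G_L$ in $\R^N$. Define $\sigma>0$ by $p(N-1)=N+1+\sigma$ in the boundary case, and by $p(N-2)=N+\sigma$ in the interior case. In both cases
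$$
\frac{G_L(x,y)\rho(y)^p}{\rho(x)}\le
\begin{cases}
C(1+|y|)^{-N-\sigma}&\text{if }2|x-y|\ge1+|x|,\\
C(1+|y|)^{-1-\sigma}|x-y|^{1-N}&\text{otherwise.}
\end{cases}
$$
In the second line $1+|x|$ and $1+|y|$ are comparable. Integration in $y$ gives the upper bound in (i). It also gives, for measurable $E$ and $t\ge1$,
$$
\|G_L(\rho^p\one_E)\|\le C\big(t^{-\sigma}+|E\cap B_t|+|E\cap B_t|^{1/N}\big).
$$
For (iii), take $E=\{|g_k|>\delta\rho^p\}$, and let $k\to\infty$, then $t\to\infty$, then $\delta\to0$.
\end{proof}

\begin{defi}
A \emph{mean} is a smooth function $\Phi:(0,\infty)^l\to(0,\infty)$ which is homogeneous of degree one and nondecreasing in each variable.
\end{defi}

Compositions of means are means. Take a smooth probability density $\chi$ with support in $(1/2,2)$ and $\int\theta\chi(\theta)\,d\theta=1$. Set
$$
M(s,t)=\int\max\{s,\theta t\}\chi(\theta)\,d\theta,\qquad m(s,t)=1/M(1/s,1/t).
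$$
These are means, and $M$ is smooth on $[0,\infty)^2\setminus\{0\}$. We have $\max\le M\le2\max$, $m\le\min$, and $0\le\partial_sM\le1$. If one argument is at least twice the other, then $M=\max$ and $m=\min$.

\section{Sources with small support}\label{sec:small}

We begin with the supersolution from which everything will be generated.

\begin{lem}\label{lem:seed}
Let $b\in C_c^\infty(D_\infty)$, $0\le b\le1$, $b\not\equiv0$. For small $\tau>0$ there is a unique continuous $u_0$ in $D_R$ with $0\le u_0\le\tau\rho$ and
$$
u_0=G(w_0^p),\qquad w_0:=M(u_0,\tau b).
$$
It is smooth, and with constants independent of $\tau$,
\begin{equation}\label{seed}
c\tau^p\rho\le u_0\le C\tau^p\rho,\qquad p\,G\big((2w_0)^{p-1}u_0\big)\le u_0/2 .
\end{equation}
\end{lem}

\begin{proof}
If $0\le u\le\tau\rho$, then $M(u,\tau b)\le C\tau\rho$. By Lemma \ref{lem:green}(i), the map $u\mapsto G(M(u,\tau b)^p)$ takes values between $c\tau^p\rho$ and $C\tau^p\rho$, and has Lipschitz constant $C\tau^{p-1}$ for $\|\cdot\|$. So it has a unique fixed point, which is smooth by elliptic regularity. The last potential in \eqref{seed} is at most $C\tau^{2p-1}\rho$.
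\end{proof}

A \emph{chain} is a finite list of operators $L_0=\Delta,L_1,\dots,L_n$ and of means $\Phi_1,\dots,\Phi_n$. In each $D_R$ it defines
\begin{equation}\label{chain}
w_i=\Phi_i(w_0,u_0,\dots,u_{i-1}),\qquad u_i=G_{L_i}(w_i^p),\qquad i=1,\dots,n.
\end{equation}
We write $w_i^R,u_i^R$ when the domain matters. By Lemma \ref{lem:green}(i), these smooth functions are comparable to $\rho$, uniformly in $R$. They converge to $w_i^\infty,u_i^\infty$ locally uniformly as $R\to\infty$. Indeed, any subsequential limit solves the same differential equations in $D_\infty$ and is bounded by $C\rho$. So it solves the integral equations, by the maximum principle, and these have a unique solution.

In the rest of this section we work in $D=D_\infty$. Let $\cC$ be the set of all functions $w_i$ that occur in chains. Since chains can be concatenated, $\cC$ is closed under means and under all the maps $w\mapsto G_L(w^p)$. Let $\cK$ be the set of almost everywhere limits $v:D\to[0,\infty]$ of sequences in $\cC$. It has the following properties.

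\begin{enumerate}
\item[(K1)] $\cK$ is closed under almost everywhere limits, positive multiples, minima and maxima.
\item[(K2)] If $v\in\cK$ and $v\le C\rho$, then $v$ is the almost everywhere limit of functions $m(w_k,C'u_0)$, with $w_k\in\cC$ and $C'$ fixed. The potentials $G_L$ of their $p$-th powers converge to $G_L(v^p)$ in $\|\cdot\|$ and in $C^1_{\rm loc}(D)$. In particular $G_L(v^p)\in\cK$.
\end{enumerate}
For (K1), note that $\cK$ is the closure of $\cC$ for the metrizable topology of local convergence in measure, and use the means $(s^{\pm k}+t^{\pm k})^{\pm1/k}$. For (K2), choose $C'u_0\ge2v$, and apply Lemma \ref{lem:green}(iii) and interior estimates.

Functions are extended by zero outside $D$, and $\supp$ denotes the essential support. The main result of this section is the following.

\begin{teo}\label{th:small}
One can choose $b$ and $\tau$ so that every nonempty open subset of $D$ contains the support of a nonzero element of $\cK$.
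\end{teo}

\subsection{Degenerate operators}

Let $\nu$ be a unit vector, with $\nu\ne\pm e_N$ in the boundary case. For $x\in D$ put $\Sigma=D\cap(x+\nu^\perp)$ and
$$
T_\nu g(x)=\int_\Sigma k(x,y)g(y)\,d\cH^{N-1}(y).
$$
In the interior case $k(x,y)=|x-y|^{3-N}$. In the boundary case $k$ is the Dirichlet Green function of the $(N-1)$-dimensional half-space $\Sigma$, so $k(x,y)\le Cy_N|x-y|^{2-N}$. In both cases $k\ge c>0$ when $x,y$ lie in a compact set $K\subset D$. By rearrangement,
\begin{equation}\label{Tbounds}
T_\nu(\rho^{p-1})\le C,\qquad T_\nu\one_E(x)\le C\,\cH^{N-1}(E\cap\Sigma)^{1/(N-1)}\quad\text{for }E\subset K.
\end{equation}
Indeed, the first bound reduces to the integrability on $\R^{N-1}$ of $|z|^{3-N}(1+|z|)^{-2-\sigma}$ in the interior case, and of $|z|^{2-N}(1+|z|)^{-1-\sigma}$ in the boundary case.

\begin{lem}\label{lem:slice}
If $v\in\cK$ and $v\le C\rho$, then $T_\nu(v^p)\in\cK$.
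\end{lem}

\begin{proof}
Let $g=v^p$, and let $G_\varepsilon$ be the Green operator of $\Delta-(1-\varepsilon^2)\partial_\nu^2$. By (K1) and (K2), it suffices to show that positive multiples of $G_\varepsilon g$ converge to $T_\nu g$ in $L^1_{\rm loc}(D)$ as $\varepsilon\to0$. Let $x$ range over a compact subset of $D$. Write $\zeta=z+s\nu$ with $z\in\nu^\perp$, and $y=x+z+\varepsilon s\nu$. In the variable $\zeta$ the operator is the Laplacian.

In the boundary case, let $\Gamma(r)$ be the fundamental solution of $-\Delta$, and let $\mathcal G(r,t)=\Gamma(r)-\Gamma(\sqrt{r^2+4t})$. Then
$$
G_\varepsilon g(x)=\int_{\R^N}\mathcal G\Big(|\zeta|,\frac{x_Ny_N^+}{1-(1-\varepsilon^2)\nu_N^2}\Big)g(y)\,d\zeta .
$$
By \eqref{green}, the integrand is at most $C\min\{1,|\zeta|\}|\zeta|^{-N}(1+|z|)^{-N}$, which is integrable in $\zeta$. For fixed $\zeta\neq0$ it converges in $L^1_{\rm loc}(dx)$ to its value at $\varepsilon=0$, by continuity of translations. So we may pass to the limit. Integration in $s$ then turns the Green function of the $N$-dimensional half-space into that of $\Sigma$.

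In the interior case, $G_\varepsilon g(x)=c\int|\zeta|^{2-N}g(y)\,d\zeta$. If $N\ge4$, the same argument applies with the majorant $C|\zeta|^{2-N}(1+|z|)^{-N}$, and $\int|\zeta|^{2-N}ds=c|z|^{3-N}$. If $N=3$, we write
$$
\frac{2\pi\,G_\varepsilon g(x)}{|\log\varepsilon|}=\int_{\nu^\perp}\int_\R\frac{g(x+z+t\nu)}{2|\log\varepsilon|\sqrt{\varepsilon^2|z|^2+t^2}}\,dt\,dz .
$$
The part $|t|\ge1$ tends to zero, since $g\in L^1$. On $|t|<1$ and for $z\ne0$, the weights converge weakly to $\delta_0$, and their mass is at most $C(1+|\log|z||)$. Dominated convergence applies again.
\end{proof}

\subsection{Two sources with compact support}

Superlinearity allows us to erase a function on the hyperplanes where it is small.

\begin{lem}\label{lem:erase}
Let $S=\{x:\ t_1\le x\cdot\nu\le t_2\}$, let $Q\subset D$, and let $\kappa>0$ satisfy $\kappa T_\nu\one_Q\ge1$ on $Q$. Assume that $w\in\cK$, $\one_Q\le w\le C\rho$, and $\kappa T_\nu(w^{p-1})\le1/2$ in $D\setminus S$. Then there is $v\in\cK$ with $\one_Q\le v\le w\one_S$.
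\end{lem}

\begin{proof}
Set $v_0=w$ and $v_{k+1}=\min\{v_k,\kappa T_\nu(v_k^p)\}$. These functions belong to $\cK$, and $v_k\ge\one_Q$ by induction. Since $v_k^p\le w^{p-1}v_k$, we have $\sup_{D\setminus S}v_{k+1}\le\frac12\sup_{D\setminus S}v_k$. Take $v=\lim v_k$.
\end{proof}

We now choose $b$ and $\tau$. Fix an orthonormal basis $\nu_1,\dots,\nu_N$ with $\nu_j\ne\pm e_N$. Fix points $x^1,x^2\in D$, at distance greater than $2\sqrt N$ from $\partial D$, with $|(x^1-x^2)\cdot\nu_j|>4$ for $j=1,2$. For $0<r<1$ and $i=1,2$ consider the plates
$$
Q_i=\{x:\ |(x-x^i)\cdot\nu_i|\le r,\ \ |(x-x^i)\cdot\nu_j|\le1\text{ for }j\ne i\}.
$$
Let $Q_i^*$ be the dilate of $Q_i$ by the factor $2$ about its center.

There is $\kappa$, independent of $r$, with $\kappa T_{\nu_i}\one_{Q_i}\ge1$ on $Q_i$. A hyperplane orthogonal to $\nu_i$ meets the other plate $Q^*_{3-i}$ in a set of measure $O(r)$. By \eqref{Tbounds} we can fix $r$ so that
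$$
2^{p-1}\kappa\,T_{\nu_i}\one_{Q^*_{3-i}}\le1/4,\qquad i=1,2.
$$
Next fix $\kappa'$ with $\kappa'T_{\nu_j}\one_{Q_i}\ge1$ on $Q_i$ for all $i,j$. Take $b=1$ on $Q_1\cup Q_2$, with support in $Q_1^*\cup Q_2^*$.

\begin{claim}\label{cl:plates}
For small $\tau$ there are $v_1,v_2\in\cK$ with $Q_i\subset\supp v_i\subset Q_i^*$.
\end{claim}

\begin{proof}
The function $w=w_0/\tau\in\cC$ satisfies $w\ge b$ and, by \eqref{seed},
$$
w^{p-1}\le2^{p-1}\big(\one_{Q_1^*}+\one_{Q_2^*}\big)+C\tau^{(p-1)^2}\rho^{p-1}.
$$
By \eqref{Tbounds}, the image of the last term under any $T_{\nu_j}$ tends to zero uniformly as $\tau\to0$. Fix $i$, and let $S_j$ be the smallest slab orthogonal to $\nu_j$ that contains $Q_i^*$. For small $\tau$, Lemma \ref{lem:erase} applies with $\nu_i$, $S_i$, $Q_i$ and $\kappa$. The resulting function vanishes on $Q^*_{3-i}$, which is disjoint from $S_i$. For small $\tau$ we can therefore apply the lemma again, successively for each $j\ne i$, with $\nu_j$, $S_j$, $Q_i$ and $\kappa'$. Finally, $\bigcap_jS_j=Q_i^*$.
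\end{proof}

From now on $b$ and $\tau$ are fixed.

\subsection{Proof of Theorem \ref{th:small}}

\begin{lem}\label{lem:cone}
Let $v\in\cK$ have compact support $K\subset D$. Let $\cN$ be an open subset of the unit sphere, and $Z=\bigcup_{\nu\in\cN}\nu^\perp$. Then some $v'\in\cK$ is positive almost everywhere in the open set $W=D\cap(K+(Z\setminus\{0\}))$, and vanishes almost everywhere outside $K+Z$.
\end{lem}

\begin{proof}
The cone $Z\setminus\{0\}$ is open and symmetric. Replace $v$ by $\min\{v,u_0\}$, and let $A=\{v>0\}$, which we may assume is a Borel subset of $K$. Then
$$
A_\nu:=\{T_\nu(v^p)>0\}=\{x\in D:\ \cH^{N-1}(A\cap(x+\nu^\perp))>0\}\subset K+\nu^\perp .
$$
Choose countably many $\nu_k\in\cN\setminus\{\pm e_N\}$ so that $\bigcup A_{\nu_k}$ has maximal Gaussian measure. Set $v'=\sup_kT_{\nu_k}(v^p)\in\cK$. Then $A_\nu\cap\{v'=0\}$ is a null set for every $\nu\in\cN\setminus\{\pm e_N\}$.

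If $x\in W$, then $A\cap(x+Z)$ has positive measure. Polar coordinates give
$$
\int_\cN\int_{\nu^\perp}\one_A(x+z)\,|z|\,dz\,d\nu=\int_{\R^N}\one_A(x+z)\,\cH^{N-2}(\cN\cap z^\perp)\,dz>0 .
$$
So $x\in A_\nu$ for a set of $\nu\in\cN$ of positive measure. By Fubini's theorem, $W\cap\{v'=0\}$ is a null set.
\end{proof}

Call a nonempty compact set $K\subset D$ \emph{admissible} if, for every open $O\supset K$, there is $v\in\cK$ with $K\subset\supp v\subset O$. The sets $K_i=\supp v_i$ of Claim \ref{cl:plates} are admissible.

\begin{claim}\label{cl:cut}
If $K,K'$ are disjoint admissible sets and $X=K\cap(K'+\nu^\perp)$ is nonempty, then $X$ is admissible.
\end{claim}

\begin{proof}
Take $v,\tilde v\in\cK$ whose supports contain $K,K'$ and lie in small neighborhoods of them. Apply Lemma \ref{lem:cone} to $\tilde v$ and to a small neighborhood $\cN$ of $\nu$. Since $X\cap K'=\emptyset$, the function $v'$ is positive almost everywhere near $X$. Hence
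$$
X\subset\supp\min\{v,v'\}\subset\supp v\cap\overline{\supp\tilde v+Z}.
$$
By compactness, the last set lies in any given neighborhood of $X$ once the three neighborhoods are small enough.
\end{proof}

\begin{claim}\label{cl:point}
Each of $K_1$ and $K_2$ contains an admissible point.
\end{claim}

\begin{proof}
Among the admissible subsets of $K_1$, choose one, $K$, whose affine hull has least dimension. The open cone
$$
\mathcal O=\Big\{\nu\in\R^N:\ \max_K x\cdot\nu<\min_{K_2}x\cdot\nu\Big\}
$$
is nonempty, since $Q_1^*$ and $Q_2^*$ are disjoint, compact and convex. Its closure contains no line, since $K_2$ has positive measure. Hence $\partial\mathcal O$ spans $\R^N$, for otherwise $\mathcal O$ would contain an open half-space.

If $K$ is not a point, there is thus $\nu\in\partial\mathcal O$ such that $x\cdot\nu$ is not constant on $K$. For this $\nu$ we have $\max_Kx\cdot\nu=\min_{K_2}x\cdot\nu$. So $K\cap(K_2+\nu^\perp)$ is exactly the part of $K$ where $x\cdot\nu$ is maximal. This set is admissible by Claim \ref{cl:cut}, and its affine hull is smaller than that of $K$, a contradiction. The argument for $K_2$ is the same.
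\end{proof}

Let $P\ne P'$ be admissible points, and let $x_0\in D$ lie off the line through them. Choose a basis of unit vectors $\xi_1,\dots,\xi_N$ with $\xi_1,\dots,\xi_{N-1}\perp x_0-P$ and $\xi_N\perp x_0-P'$. Put $P_j=P$ for $j<N$, and $P_N=P'$. For each $j$, apply Lemma \ref{lem:cone} to a small neighborhood of $\xi_j$ and to a function whose support contains $P_j$ and is close to $P_j$. Let $v\in\cK$ be the minimum of the $N$ resulting functions.

Then $v>0$ almost everywhere near $x_0$. On the other hand, almost every $x$ with $v(x)>0$ solves a linear system $(x-P_j')\cdot\xi_j'=0$, $j=1,\dots,N$, with $P'_j$ close to $P_j$ and $\xi_j'$ close to $\xi_j$. So $\supp v$ lies in an arbitrarily small neighborhood of $x_0$. Such points $x_0$ are dense in $D$, and Theorem \ref{th:small} follows.\qed

\section{Existence and multiplicity results for systems}\label{sec:systems}

The equations \eqref{chain} depend on $x$ only through the function $b$ in $w_0$. To remove this dependence we express $w_0$ as a mean of $u_0,\dots,u_n$. Fix open balls with $\supp b\subset B\Subset B^*\Subset D_\infty$. For positive functions $u=(u_0,\dots,u_n)$ we write
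$$
a[u]=M(\tau b,u_0/8),\qquad Y_j[u]=\log\big(u_j/a[u]\big).
$$

\begin{lem}\label{lem:separate}
There are a chain, sets of indices $I,J$, and $c>0$ such that $u=u^\infty$ satisfies
\begin{gather}
\max_{j\in J}\big(Y_j[u](x)-Y_j[u](x')\big)\ge c|x-x'|\quad\text{for }x,x'\in\overline{B^*},\label{unordered}\\
\max_{i\in I}u_i>2a[u]\quad\text{on }\supp b,\label{high}
\end{gather}
and such that, for all large $R\le\infty$,
\begin{equation}\label{low}
u_i^R\le u_0^R/8\quad\text{in }D_R\setminus B,\qquad i\in I.
\end{equation}
\end{lem}

\begin{proof}
Note that $a=a[u^\infty]$ does not depend on the chain. By Theorem \ref{th:small}, for each $y\in D_\infty$ there are bounded $v_k\in\cK$ with $\int v_k^p=1$ whose supports shrink to $y$. Then $G(v_k^p)\to G(\cdot,y)$ in $C^1_{\rm loc}(D_\infty\setminus\{y\})$, and $G(v_k^p)(y)\to\infty$. By (K2), each $G(v_k^p)$ is a limit in $C^1_{\rm loc}(D_\infty)$ of potentials $u_j$ belonging to chains.

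Consider the compact set of triples $(x,x',\xi)$ with $x,x'\in\overline{B^*}$, $|\xi|=1$ and $x-x'=|x-x'|\xi$. On this set each potential $u_j$ defines the continuous function
$$
q_j(x,x',\xi)=\int_0^1\xi\cdot D\log(u_j/a)\big(x'+t(x-x')\big)\,dt .
$$
At every triple some $q_j$ is positive. If $x\ne x'$, take the pole $y=x$, which makes $u_j(x)/u_j(x')$ as large as we wish. If $x=x'$, take $y=x+t\xi$, and note that $\xi\cdot D_x\log G(x,y)\to\infty$ as $t\to0^+$. By compactness, finitely many potentials give \eqref{unordered}.

Let $K\subset B$ be a compact neighborhood of $\supp b$. By Lemma \ref{lem:green}(ii) and \eqref{seed}, there is $\delta>0$ such that $\delta G(x,y)\le u_0^R(x)/16$ for $y\in K$ and $x\in D_R\setminus B$. Given $y\in\supp b$, let $v=\delta^{1/p}v_k$, with $k$ so large that $\supp v\subset K$ and $G(v^p)(y)>2a(y)$. Then $G(v^p)\le u_0^R/16$ in $D_R\setminus B$.

Let $\tilde w_l\to v$ be the approximations in (K2). They are given by chains, so they have counterparts $\tilde w_l^R\le C'u_0^R$ in $D_R$. These converge to $\tilde w_l$ locally uniformly as $R\to\infty$. Lemma \ref{lem:green}(iii) and a diagonal argument give
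$$
\lim_{l\to\infty}\ \limsup_{R\to\infty}\big\|G\big((\tilde w_l^R)^p-v^p\big)\big\|=0,
$$
and the same holds with $R=\infty$. So for a large $l$ the potential $G((\tilde w_l^R)^p)$ satisfies \eqref{low}, and for $R=\infty$ it exceeds $2a$ in a neighborhood of $y$. Cover $\supp b$ by finitely many such neighborhoods, and concatenate all the chains used.
\end{proof}

Fix this chain. To obtain the strict coupling \eqref{H2}, we perturb it. Set
$$
W_0[U]=M(U_0,\tau b),\qquad W_i[U]=\Phi_i(W_0[U],U_0,\dots,U_{i-1}),
$$
and consider
\begin{equation}\label{open}
-L_iU_i=W_i[U]^p+\eta|U|^p,\qquad u_i^R\le U_i\le\lambda u_i^R\quad\text{in }D_R,\qquad i=0,\dots,n.
\end{equation}

\begin{lem}\label{lem:open}
For each $\lambda\in(1,2]$ there is $\eta\in(0,1]$ such that \eqref{open} has a smooth solution for all large $R\le\infty$.
\end{lem}

\begin{proof}
The map $\mathcal T_i[U]=G_{L_i}(W_i[U]^p+\eta|U|^p)$ preserves order, and $\mathcal T[u^R]\ge u^R$. Take $\lambda_0>1$ such that the numbers $\lambda_i=\lambda_{i-1}^{2p}$ satisfy $\lambda_n\le\lambda$. Put $\overline U_i=\lambda_iu_i^R$. For $i\ge1$ we have $W_i[\overline U]\le\lambda_{i-1}w_i^R$, so
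$$
\mathcal T_i[\overline U]\le(\lambda_{i-1}^p+C\eta)u_i^R .
$$
Moreover $W_0[\overline U]^p\le w_0^p+p(2w_0)^{p-1}(\lambda_0-1)u_0$, so \eqref{seed} gives
$$
\mathcal T_0[\overline U]\le\Big(\frac{1+\lambda_0}{2}+C\eta\Big)u_0^R .
$$
Thus $\mathcal T[\overline U]\le\overline U$ for a small $\eta$ independent of $R$. The iterates of $u^R$ increase to a solution.
\end{proof}

Solutions of \eqref{open} obey interior $C^{1,1/2}$ estimates independent of $\lambda$ and $\eta$. Conditions \eqref{unordered} and \eqref{high} survive small perturbations in $C^1(\overline{B^*})$, with a smaller $c$. We fix $\lambda$ so close to $1$ that every solution of \eqref{open} in $D_\infty$ satisfies them. Then we fix $\eta$.

\subsection{Proof of Theorem \ref{th:liouville}}

A positive solution satisfies $-L_iu_i\ge cu_i^p$, so the conditions on $p$ are necessary by Theorem \ref{th:super}.

Conversely, let $U$ solve \eqref{open} in $D_\infty$. Apply Lemma \ref{lem:ext} below to $Y=(Y_j[U])_{j\in J}$. With the function $\phi$ that it provides, define the mean
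$$
\Psi(u)=\exp\phi\big((\log u_j)_{j\in J}\big).
$$
Then $\Psi(U)=a[U]$ in $B$. Let $\Theta(u)=(\sum_{i\in I}u_i^q)^{1/q}$, with $q$ so large that $\Theta(u)\le2\max_Iu_i$. By \eqref{high}, \eqref{low} and $\lambda\le2$,
$$
\Theta(U)\ge2a[U]\ \text{ on }\supp b,\qquad\Theta(U)\le U_0/2\ \text{ outside }B.
$$
Consider the mean
\begin{equation}\label{F0}
F_0(u)=M\big(u_0,\ m(\Psi(u),\Theta(u))\big).
\end{equation}

\begin{claim}\label{cl:close}
$F_0(U)=W_0[U]$ in the whole domain.
\end{claim}

\begin{proof}
Outside $\supp b$ we have $W_0[U]=U_0$. There the second argument of $M$ in \eqref{F0} is at most $U_0/2$. Indeed, it is bounded by $\Psi(U)=U_0/8$ inside $B$, and by $\Theta(U)$ outside $B$. So $F_0(U)=U_0$.

On $\supp b$ the second argument equals $a[U]$. If $\tau b\ge U_0/4$, then $a[U]=\tau b$. Otherwise $a[U]$ and $\tau b$ are both at most $U_0/2$, and $F_0(U)=U_0=W_0[U]$.
\end{proof}

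For $i\ge1$ let $F_i(u)=\Phi_i(F_0(u),u_0,\dots,u_{i-1})$. These are means, and $F_i(U)=W_i[U]$. It remains to extend them to the closed orthant. The components of solutions of \eqref{open} are comparable to each other, uniformly in $R$. So there is $\kappa>0$ such that $U_j\ge2\kappa|U|$ for all of them. Set
\begin{equation}\label{finfty}
f_i^\infty(u)=F_i(\hat u)^p+\eta|u|^p,\qquad\hat u_j=M(u_j,\kappa|u|).
\end{equation}
This map satisfies \eqref{H1}, and $\partial_jf_i^\infty\ge\eta p|u|^{p-1}$ gives \eqref{H2}. Since $\hat U=U$, we have $-L_iU_i=f_i^\infty(U)$ for $i=0,\dots,n$. Each $U_i$ is comparable to $\rho$.\qed

\subsection{Proof of Theorem \ref{th:apriori}}

Let $\alpha=2/(p-1)$. Part (i) is the argument of \cite{GS1}. Suppose that $M_k=\max|u^k|=|u^k(x_k)|\to\infty$. By elliptic estimates up to the boundary, a subsequence of $M_k^{-1}u^k(x_k+M_k^{-1/\alpha}x)$ converges to a nonzero nonnegative solution of $-L_iu_i=f_i^\infty(u)$, in $\R^N$ or in a half-space. Some component is then a positive solution of $-L_iu_i\ge cu_i^p$ in a half-space. This contradicts Theorem \ref{th:super}.

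For (ii), take finite $R_k\to\infty$ and solutions $U^k$ of \eqref{open} in $D_{R_k}$. Along a subsequence they converge in $C^2_{\rm loc}(D_\infty)$ to a solution $U$ of \eqref{open} in $D_\infty$. Construct $\phi$, $\Psi$ and $f^\infty$ from this $U$ as above. Let $\phi_k$ be given by Lemma \ref{lem:ext} for $Y^k=(Y_j[U^k])_{j\in J}$.

Write $\bar z$ for the average of the coordinates of $z\in\R^J$. There is $t_*$ such that $|\bar z|\le t_*$ whenever $z=(\log U_j^k(x))_{j\in J}$ with $x\in B$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-t_*,t_*]$, and set
$$
\tilde\phi(z)=\phi(z)+\sum_k\chi(\bar z-\alpha\log R_k)\,(\phi_k-\phi)(z).
$$
After passing to a further subsequence, the terms of the sum have disjoint supports, and $\tilde\phi$ increases in each variable. Also $\tilde\phi=\phi$ for very negative $\bar z$, and $\tilde\phi-\phi\to0$ as $\bar z\to\infty$.

Let $\tilde\Psi$ correspond to $\tilde\phi$, and define $f$ by \eqref{F0} and \eqref{finfty} with $\tilde\Psi$ in place of $\Psi$. All $\hat u_j$ are comparable to $|u|$. So $\tilde\Psi(\hat u)/\Psi(\hat u)$ equals $1$ for small $|u|$, and tends to $1$ as $|u|\to\infty$. Since means are monotone and homogeneous, $f$ satisfies \eqref{H3}.

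By construction, $\tilde\Psi(R_k^\alpha U^k)=R_k^\alpha a[U^k]$ in $B$. For large $k$, the two inequalities for $\Theta$ hold for $U^k$ as well. The proof of Claim \ref{cl:close} does not use the values of $\Psi$ outside $B$, so it yields
$$
f_i(R_k^\alpha U^k)=R_k^{\alpha p}\big(W_i[U^k]^p+\eta|U^k|^p\big)\quad\text{in }D_{R_k}.
$$
As $\alpha p=\alpha+2$, the functions $u^k(x)=R_k^\alpha U^k(R_kx)$ solve \eqref{P} in $\Omega$. They satisfy $\|u_i^k\|_\infty\ge cR_k^\alpha$.\qed

\section{Complementary nonexistence for two equations}\label{sec:two}

Here we prove Theorem \ref{th:two}. We follow the usual scheme of blow-up analysis with a Pohozaev identity, as in \cite{Li}. The new point is the sign of the term of order $\varepsilon^2$.

Let $\gamma=(N-2)/2$, $\alpha=2/(p-1)$, $E=\partial_{11}-\partial_{22}$, and $\Lambda w=x\cdot Dw+\gamma w$. For $L=\tr(AD^2\,\cdot)$,
\begin{equation}\label{poho}
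Lw\,\Lambda w=\mathrm{div}\big(\Lambda w\,ADw-\tfrac12\langle ADw,Dw\rangle x\big).
\end{equation}
Let $P_L(w,t)$ be the flux of this vector field through $\partial B_t$. A dot denotes $t\,d/dt$. If $w$ is radial and $y=t^\gamma w$, then
\begin{equation}\label{radialflux}
P_\Delta(w,t)=\tfrac12|S^{N-1}|\,(\dot y^2-\gamma^2y^2).
\end{equation}
We use the classification of Caffarelli, Gidas and Spruck \cite{CGS}.

\begin{teo}\label{th:cgs}
Let $U$ be a positive solution of $-\Delta U=U^{p_S}$ in $\R^N\setminus\{0\}$. Then either $U$ is a bubble $c(\ell^2+|x-x_0|^2)^{-\gamma}$, or $U$ is radial and $t^\gamma U$ is a periodic or constant function of $\log t$.
\end{teo}

The invariant $P_\Delta(U,t)+\frac{t}{p_S+1}\int_{\partial B_t}U^{p_S+1}$ does not depend on $t$. It is zero for a bubble. In the second case it is a multiple of the energy of the ordinary differential equation for $t^\gamma U$, and is negative.

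Suppose that Theorem \ref{th:two} is false. Then \eqref{two} has positive solutions along a sequence with $\varepsilon\to0$ and $0\le p_S-p=o(\varepsilon^2)$. We omit the index and pass to subsequences freely. Put $g=(uv)^{p/2}$, and let $\bar u(t)$ be the average of $u$ over $\partial B_t$.

\medskip
\noindent\emph{Step 1. The two components are close.} The Green functions $G_\varepsilon$ of $\Delta+\varepsilon E$ in $B_1$ are uniformly comparable to $G_0$, see \cite{HS}. Hence $C^{-1}u\le v\le Cu$. On this cone the nonlinearity is increasing and locally Lipschitz. Both operators commute with reflections in hyperplanes orthogonal to the coordinate axes. So the moving plane argument for cooperative systems \cite{BN,dF} applies. It shows that $u$, $v$ and $g$ are even in each $x_j$ and nonincreasing in $|x_j|$.

Fix $t<1$ and $|x|\le t$. Write $G_\varepsilon(x,y)=\Gamma_\varepsilon(x-y)-H_\varepsilon(x,y)$, where $\Gamma_\varepsilon$ is the fundamental solution. Then $|\Gamma_\varepsilon-\Gamma_0|\le C\varepsilon\Gamma_0$. The maximum principle in $y$ gives $|H_\varepsilon-H_0|\le C_t\varepsilon$. Thus $|G_\varepsilon-G_0|\le C_t\varepsilon(G_0+1)$. By monotonicity, $\int_{B_1}g\le2^N\int_{B_{1/2}}g\le C_tu(x)$. Therefore
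\begin{equation}\label{close}
|v-u|\le C_t\,\varepsilon\,u\quad\text{in }B_t .
\end{equation}

\noindent\emph{Step 2. The bound $u\le C|x|^{-\alpha}$.} Suppose that $|x_k|^\alpha u(x_k)\to\infty$. By monotonicity we may assume $|x_k|\le1/4$. Let $z_k$ maximize $(|x_k|/2-|z-x_k|)^\alpha u(z)$ over $|z-x_k|\le|x_k|/2$. Rescale about $z_k$ by the length $u(z_k)^{-1/\alpha}=o(|z_k|)$. By \eqref{close}, the limit is a positive entire solution of $-\Delta U=U^{p_S}$. It is monotone in the direction of the largest coordinate of $z_k$, which is impossible for a bubble.

Hence $g\le C|x|^{-2}u$. By the Harnack inequality, gradient estimates and monotonicity,
\begin{equation}\label{harnack}
u+v+|x|\,(|Du|+|Dv|)\le C\,\bar u\big(\min\{|x|,1/2\}\big).
\end{equation}

Next, $u,v\to0$ locally uniformly in $\overline B_1\setminus\{0\}$. Otherwise their common limit is a positive solution of the critical equation in the punctured ball which vanishes on $\partial B_1$. Its invariant is positive by the Hopf lemma. It is bounded by $C|x|^{-\gamma}$, so a blow-up at the origin gives a solution in $\R^N\setminus\{0\}$ with the same invariant. This contradicts Theorem \ref{th:cgs}.

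\medskip
\noindent\emph{Step 3. The outermost bubble.} Set $y(t)=t^\gamma\bar u(t)$ and $\theta(t)=t^2\max_{\partial B_t}(g/u)$. Then
\begin{equation}\label{ode}
\ddot y\ge(\gamma^2-\theta)\,y .
\end{equation}
Since $y$ is positive and tends to zero at both ends, $\theta$ exceeds $3\gamma^2/4$ somewhere. Let $\mu$ be the largest radius with $\theta(\mu)=3\gamma^2/4$. By Step 2, $\mu\to0$. From now on we replace $u,v$ by $\mu^\alpha u(\mu x),\mu^\alpha v(\mu x)$ and keep the notation. The domain is $B_R$, with $R=1/\mu$.

On $[1,R]$ we have $\ddot y\ge\gamma^2y/4$ and $y(R)=0$. So
\begin{equation}\label{outer}
\bar u(t)\le Ct^{-3\gamma/2},\qquad1\le t\le R.
\end{equation}
The functions $u$ and $v$ converge in $C^2_{\rm loc}(\R^N\setminus\{0\})$ to a positive solution $U$ of the critical equation. By \eqref{outer}, Theorem \ref{th:cgs} and evenness, $U$ is a bubble centered at the origin.

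For $t\le1$ we have $\theta\le Ct^2\bar u^{p-1}\le Cy^{p-1}$, since $p\le p_S$. Fix a small $t_0>0$, and let $(r,t_0]$ be the maximal interval on which $\dot y>0$. Here $r=0$ is allowed. The convergence to $U$ shows that $r\to0$ and $y(r)\to0$. On $(r,t_0]$ the function $y$ is small, so $\ddot y\ge\gamma^2y/4$. For $r<t\le t_0$ this gives
\begin{equation}\label{inner}
\int_{B_t\setminus B_r}\bar u^{p+1}dx\le Cy(t)^p\int_r^ty(t')\,\frac{dt'}{t'}\le Cy(t)^p\,\dot y(t).
\end{equation}
Let $\mathcal A=B_{R/2}\setminus B_r$. By \eqref{outer} and \eqref{inner}, $\int_{\mathcal A}\bar u^{p+1}$ is bounded. Moreover, the upper limit of its part outside $\{t\le|x|\le1/t\}$ tends to zero as $t\to0$.

\medskip
\noindent\emph{Step 4. The Pohozaev identity.} Let $s=(u+v)/2$ and $P(t)=P_\Delta(u,t)+P_{\Delta+\varepsilon E}(v,t)$. By \eqref{poho}, $P(R)-P(r)=-2\int g\,\Lambda s$. Here and in the next formula the volume integrals are over $B_R\setminus B_r$. Integrating $s^p\Lambda s$ by parts, we get
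\begin{equation}\label{balance}
P(R)-\Big[P(r)+\frac{2r}{p+1}\int_{\partial B_r}s^{p+1}\Big]=2\Big(\frac N{p+1}-\gamma\Big)\int s^{p+1}+2\int(s^p-g)\,\Lambda s .
\end{equation}

The bracket is zero if $r=0$. If $r>0$, then $r^2\bar u(r)^{p-1}\le y(r)^{p-1}\to0$. So $u(rx)/\bar u(r)$ and $v(rx)/\bar u(r)$ converge in $C^1_{\rm loc}(\R^N\setminus\{0\})$ to one positive harmonic function. Since $\dot y(r)=0$, this function is $(1+|x|^{2-N})/2$. By \eqref{radialflux}, the bracket divided by $r^{N-2}\bar u(r)^2$ tends to $-\gamma^2|S^{N-1}|$. Thus the left side of \eqref{balance} is eventually at least $P(R)$.

Put $\beta=\bar u(R/2)$. Since $-t^{N-1}\bar u'(t)$ increases, $\beta\le CR|\bar u'(R)|$. Both fluxes at $R$ are nonnegative, and
$$
P(R)\ge\frac R2\int_{\partial B_R}|Du|^2\ge cR^{N-2}\beta^2 .
$$
We have $0\le s^p-g\le s^p$. So by \eqref{harnack}, the annulus $B_R\setminus B_{R/2}$ contributes at most $CR^N\beta^{p+1}$ to the right side of \eqref{balance}. This is $o(P(R))$, because $R^2\beta^{p-1}\to0$ by Step 2. Since $N/(p+1)-\gamma=o(\varepsilon^2)$, we conclude that
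\begin{equation}\label{sign}
\liminf\ \varepsilon^{-2}\int_{\mathcal A}(s^p-g)\,\Lambda s\ \ge0 .
\end{equation}

\noindent\emph{Step 5. The term of order $\varepsilon^2$.} The function $\psi=(v-u)/\varepsilon$ solves $-\Delta\psi=Ev$, and $|\psi|\le Cu$ in $B_{R/2}$ by \eqref{close}. So it converges locally in $\R^N\setminus\{0\}$ to the unique solution of $-\Delta\psi_0=EU$ with $|\psi_0|\le CU$. Applying $E$ to a smooth radial solution of $-\Delta\Xi=U$, we find
$$
\psi_0=U\,h(|x|)\,\omega(x),\qquad\omega(x)=\frac{x_1^2-x_2^2}{|x|^2},\qquad h(t)=N\int_0^1\frac{U(\xi t)}{U(t)}\,\xi^{N-1}d\xi-1 .
$$
Now $g=s^p(1-\varepsilon^2\psi^2/(4s^2))^{p/2}$. By \eqref{harnack}, the integrand in \eqref{sign} is bounded by $C\varepsilon^2\bar u^{p+1}$. Step 3 allows us to pass to the limit, which gives
$$
\int_{\R^N}h^2\omega^2\,U^{p_S}\Lambda U\ \ge0 .
$$
On the other hand, $U(\xi t)/U(t)=\big((\ell^2+t^2)/(\ell^2+\xi^2t^2)\big)^\gamma$, so $h$ is positive and strictly increasing. The radial function $\Lambda U$ has the sign of $\ell-|x|$, and $\int U^{p_S}\Lambda U=0$. Hence
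$$
\int h^2\omega^2\,U^{p_S}\Lambda U=\int\big(h^2-h(\ell)^2\big)\,\omega^2\,U^{p_S}\Lambda U<0 .
$$
This contradiction proves Theorem \ref{th:two}.\qed

\begin{remark}
The comparison $C^{-1}u\le v\le Cu$ holds for any common nonnegative right side. So, for small $\kappa$, replacing $(uv)^{p/2}$ by $(\hat u\hat v)^{p/2}$ as in \eqref{finfty} does not change the positive solutions. The modified system satisfies \eqref{H1} and \eqref{H2}.
\end{remark}

\section{An extension lemma for means}\label{sec:ext}

It remains to prove the lemma used in Section \ref{sec:systems}. Let $e=(1,\dots,1)\in\R^l$. A set or a map is called \emph{invariant} if it is unchanged by translations along $e$.

\begin{lem}\label{lem:ext}
Let $B\Subset B^*$ be balls in $\R^N$, and let $Y:\overline{B^*}\to\R^l$ be smooth, with
\begin{equation}\label{hyp}
\max_j\big(Y_j(x)-Y_j(x')\big)\ge c|x-x'|\quad\text{for all }x,x'\in\overline{B^*},
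\end{equation}
where $c>0$. Then there is $\phi\in C^\infty(\R^l)$ such that
$$
\phi(z+te)=\phi(z)+t,\qquad\inf\partial_j\phi>0\ \text{ for all }j,\qquad\phi\circ Y=0\ \text{ in }B.
$$
If smooth maps $Y^k$ converge to $Y$ in $C^1(\overline{B^*})$, then for large $k$ there are functions $\phi_k$ with the same properties relative to $Y^k$, and $\|\phi_k-\phi\|_{C^1(\R^l)}\to0$.
\end{lem}

\begin{proof}
Apply \eqref{hyp} to $(x,x')$ and to $(x',x)$. It follows that the projection of $Y$ onto $e^\perp$ is bi-Lipschitz, hence an embedding. A tubular neighborhood gives an invariant open set $O\supset Y(B^*)$ and a smooth invariant map $\pi:O\to B^*$ with $\pi\circ Y=\mathrm{id}$.

For $x\in B^*$, \eqref{hyp} gives $\max_j\xi\cdot DY_j(x)\ge c|\xi|$. So $\xi\mapsto\sum_j\exp(\xi\cdot DY_j(x))$ is coercive and has positive definite Hessian. Its minimizer depends smoothly on $x$. Normalizing the terms of the sum at the minimizer, we obtain smooth weights $\theta_j(x)>0$ with $\sum\theta_j=1$ and $\sum\theta_jDY_j=0$. Define in $O$
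$$
\phi_1(z)=\theta(\pi(z))\cdot\big(z-Y(\pi(z))\big).
$$
Then $\phi_1(z+te)=\phi_1(z)+t$, $\phi_1\circ Y=0$, and $D\phi_1(Y(x))=\theta(x)$.

Fix a ball $B'$ with $B\Subset B'\Subset B^*$. For small $\kappa>0$ let
$$
S=\Big\{\theta:\ \theta_j\ge2\kappa,\ \sum\theta_j=1\Big\},\qquad H(z)=\max_{\theta\in S}\theta\cdot z=(1-2l\kappa)\max_jz_j+2\kappa\sum_jz_j .
$$
Choose $\kappa$ so that $\theta_j\ge3\kappa$ on $\overline{B'}$, and $H(Y(x)-Y(x'))>0$ for $x\ne x'$. Let $O_\delta$ be the $\delta$-neighborhood of $Y(\overline{B'})+\R e$. Fix $\delta_0$ such that $O_{2\delta_0}\subset O$ and $D\phi_1\in S$ there. We claim that for small $\delta\le\delta_0$,
\begin{equation}\label{lip}
\phi_1(z)-\phi_1(z')\le H(z-z')\qquad\text{for }z,z'\in O_\delta .
\end{equation}
If $\mathrm{dist}(z-z',\R e)\le\delta_0$, the segment $[z,z']$ lies in $O_{2\delta_0}$, and we integrate along it. For the remaining pairs, the inequality is strict when $z,z'\in Y(\overline{B'})+\R e$. The difference of the two sides is invariant in each variable, so the claim follows by compactness.

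Now use McShane's extension
$$
\phi_2(z)=\inf_{z'\in O_\delta}\big(\phi_1(z')+H(z-z')\big).
$$
It agrees with $\phi_1$ in $O_\delta$ and satisfies \eqref{lip} in all of $\R^l$. Hence $D\phi_2\in S$ almost everywhere. A mollification $\phi_3$ of $\phi_2$ has $D\phi_3\in S$, and is as uniformly close to $\phi_2$ as we wish. Take an invariant cutoff $0\le\chi\le1$ supported in $O_\delta$ and equal to $1$ in $O_{\delta/2}$. Set $\phi=\chi\phi_1+(1-\chi)\phi_3$. For a fine enough mollification,
$$
\partial_j\phi\ge2\kappa-|D\chi|\,|\phi_2-\phi_3|\ge\kappa .
$$
Also $\phi(z+te)=\phi(z)+t$, and $\phi\circ Y=0$ in $B'$.

For the last assertion, note that $\epsilon_k=\phi\circ Y^k\to0$ and $\sigma_k=\pi\circ Y^k\to\mathrm{id}$ in $C^1(\overline{B'})$. Fix a ball $B''$ with $B\Subset B''\Subset B'$. For large $k$, $\sigma_k$ is a diffeomorphism of $B'$ onto a set containing $\overline{B''}$. Take an invariant cutoff $\chi'$ which equals $1$ near $Y(\overline B)$, and whose support lies in $\pi^{-1}(B'')$ and is compact modulo $\R e$. Then
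$$
\phi_k=\phi-\chi'\cdot\big(\epsilon_k\circ\sigma_k^{-1}\circ\pi\big)
$$
has the required properties for large $k$.
\end{proof}

\end{document}
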